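\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short classification of the laminations\\ near an anti-continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Knibbeler, Mramor and Rink showed that, for a weakly coupled ferromagnetic lattice in a periodic potential with $N$ wells, the laminations of a given irrational rotation vector form an $(N-1)$-dimensional simplex. We give a short, self-contained proof by solving the equation for the hull function directly. A monotone iteration constructs the laminations, and one integral inequality shows both that they are unique and that they depend continuously on the point of the simplex. No variational argument is needed.
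\end{abstract}

\section{Introduction}
The subject of this note is the recurrence relation
\begin{equation}\label{rr}
V'(x_i)+\varepsilon\sum_{j\in\Z^d}\p_iS_j(x)=0\quad\mbox{for all } i\in\Z^d\, ,
\end{equation}
whose unknown is a \emph{configuration} $x:\Z^d\to\R$. It is the equilibrium condition for a crystal on a periodic substrate. The substrate potential $V$ is a one-periodic Morse function of class $C^2$, and $0\le\sigma_1<\ldots<\sigma_N<1$ will denote its local minima modulo $1$. The $S_j$ are ferromagnetic interactions of finite range, subject to conditions {\bf A}--{\bf C} of Section~\ref{setting}. At the \emph{anti-continuum limit} $\varepsilon=0$ the particles decouple, and each may rest at any critical point of $V$. We are interested in the ordered families of solutions that exist for small $\varepsilon>0$.

We give $\R^{\Z^d}$ the topology of pointwise convergence and write $x\le y$ when $x_i\le y_i$ for all $i$. The \emph{translations} are the maps $(\tau_{k,l}x)_i:=x_{i+k}+l$ with $k\in\Z^d$ and $l\in\Z$.

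\begin{definition}
A \emph{lamination} is a nonempty, closed, totally ordered and translation-invariant set $\Gamma\subset\R^{\Z^d}$ with two further properties. It is \emph{minimal}: no nonempty proper subset is closed and translation-invariant. And it is a \emph{Cantor set} in the sense of \cite{KMR}: it has no isolated points, and any two of its points are separated by a partition of $\Gamma$ into two closed sets.

It has \emph{rotation vector} $\omega$ if $\lim_{n\to\infty}x_{ni}/n=\omega\cdot i$ for all $x\in\Gamma$ and $i\in\Z^d$.
\end{definition}

For fixed $\omega\in\R^d\setminus\Q^d$, let $\mathcal L_\varepsilon$ be the set of laminations of rotation vector $\omega$ that consist of solutions to (\ref{rr}). Each $\Gamma\in\mathcal L_\varepsilon$ determines a probability measure $\mu_\Gamma$ on $\R/\Z$, the distribution of its particles modulo $1$, which is defined in (\ref{measure}) below. The \emph{vague topology} is the weakest topology on $\mathcal L_\varepsilon$ that makes $\Gamma\mapsto\int f\,d\mu_\Gamma$ continuous for every continuous $f:\R/\Z\to\R$. We shall give a new proof of the main theorem of Knibbeler, Mramor and Rink \cite[Theorems 1.2 and 7.1]{KMR}:

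\begin{theorem}\label{main}
Let $\omega\in\R^d\setminus\Q^d$. There are disjoint closed arcs $I_1,\ldots,I_N\subset\R/\Z$, centered at $\sigma_1,\ldots,\sigma_N$, and an $\varepsilon_1>0$ with the following property. For all $0<\varepsilon\le\varepsilon_1$, the map
$$\Gamma\mapsto\big(\mu_\Gamma(I_1),\ldots,\mu_\Gamma(I_N)\big)$$
is a homeomorphism from $\mathcal L_\varepsilon$, with the vague topology, onto the simplex
$$\Delta_{N-1}:=\{p\in[0,1]^N\ |\ p_1+\ldots+p_N=1\}\, .$$
\end{theorem}

For twist maps the result is due to Baesens and MacKay \cite{BM}. It builds on the continuation method of Aubry and Abramovici \cite{AA} and MacKay and Meiss \cite{MM}, and the vague topology had been used earlier by Mather \cite{Mather85}. The only proof of the general case that we know of is the one in \cite{KMR}. There, configurations are continued from $\varepsilon=0$ one at a time by a quasi-Newton method, and the continuation is shown to be a homeomorphism for pointwise convergence. The main difficulty is then to show that a continued configuration does not cross its translates. This is done in \cite[Section 6]{KMR} with ideas of Bangert \cite{Bangert}. The configuration is shown to minimize the action locally. By recurrence and compactness, a crossing would allow a definite saving of action in every ball of some fixed size, and these savings add up to more than the cost at the boundary of a large ball.

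Our proof does not meet this difficulty, because it never leaves the class of ordered families. Such a family is described by one nondecreasing function of one variable, its hull function. A small, constant Euler step of the gradient flow maps hull functions to hull functions and preserves their order. Iterating it from a step function therefore produces a whole lamination at once (Lemma~\ref{existence}). Next we subtract the equations of two hull functions and integrate over a period. Shifts do not change the integral, so the coupling term can be absorbed, and uniqueness and continuity follow together (Lemma~\ref{estimate}). These two lemmas replace Sections 3 and 6 of \cite{KMR} and the convergence theorems of its Section 4. They also give Lipschitz dependence on $p$, and they apply to recurrence relations that are not variational.

The tools are classical. The hull equation goes back to Percival \cite{Percival}, Aubry and Le Daeron \cite{ALD} and Mather \cite{Mather82}. Su and de la Llave \cite{SL} studied it on lattices, also by means of a gradient flow. The monotonicity of the gradient flow is a basic tool in \cite{KLR} and \cite{MR}. Sub- and supersolutions were used for recurrence relations by Angenent \cite{Angenent}, and monotone iteration between them is standard for elliptic equations \cite{Sattinger}. From \cite{KMR} we take the parametrization by step functions and the way in which $p$ is read off from the measure. Moreover, Lemma~\ref{localization} is the argument of \cite[Theorems 5.3 and 5.4]{KMR}, rewritten for hull functions. No result of these papers is assumed below.

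Section~\ref{setting} contains the hypotheses and the choice of $\varepsilon_1$. Section~\ref{hull} turns (\ref{rr}) into an equation for hull functions, and Section~\ref{core} finds all its solutions. Theorem~\ref{main} is deduced in Section~\ref{final}. Appendix~\ref{app} proves the three standard facts about hull functions that we use.

\section{Monotone recurrence relations}\label{setting}
We write $\|\cdot\|$ for the $\ell^1$-norm of a vector. The hypotheses on the functions $S_j:\R^{\Z^d}\to\R$ are those of \cite{KMR}:
\begin{itemize}
\item[{\bf A.}] For some $r<\infty$, each $S_j$ is a $C^2$ function of the variables $x_k$ with $\|k-j\|\le r$.
\item[{\bf B.}] $S_j\circ\tau_{k,l}=S_{j+k}$ for all $j,k\in\Z^d$ and $l\in\Z$.
\item[{\bf C.}] $\p_{i,k}S_j\le0$ whenever $i\ne k$, and $\p_{i,k}S_i<0$ whenever $\|i-k\|=1$.
\end{itemize}
Let us put
$$R(x):=\sum_{j\in\Z^d}\p_0S_j(x)\quad\mbox{and}\quad F(x):=V'(x_0)+\varepsilon R(x)\, .$$
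By {\bf A}, these are $C^1$ functions of finitely many variables. By {\bf B}, they are invariant under $\tau_{0,1}$, and the left hand side of (\ref{rr}) equals $F(\tau_{i,0}x)$. By {\bf C},
\begin{equation}\label{twist}
\p_kR\le0\ \mbox{ for } k\ne0\quad\mbox{and}\quad\p_kR<0\ \mbox{ for }\|k\|=1\, .
\end{equation}
We fix $\omega\in\R^d\setminus\Q^d$. All our estimates take place in the closed convex set
$$K:=\{x\in\R^{\Z^d}\ |\ |x_k-x_0-\omega\cdot k|\le1\mbox{ for all }k\}\, .$$
On $K$, the function $R$ and its first derivatives are bounded, since periodicity allows us to assume that $x_0\in[0,1]$. So there are constants $C>0$ and $a_k\ge0$, with only finitely many $a_k$ nonzero, such that
\begin{equation}\label{bounds}
|R|\le C\ \mbox{ and }\ |\p_kR|\le a_k\ \mbox{ on }K,\qquad\sum_ka_k\le C\, .
\end{equation}
As $V$ is a periodic Morse function, we can choose first $\delta>0$ and then $c>0$ such that the intervals $[\sigma-\delta,\sigma+\delta]$ around the critical points $\sigma\in\R$ of $V$ are pairwise disjoint, and
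\begin{equation}\label{morse}
|V''|\ge c\ \mbox{ on these intervals},\qquad|V'|\ge c\ \mbox{ outside their interiors}.
\end{equation}
We shall prove Theorem~\ref{main} with
$$I_j:=[\sigma_j-\delta,\sigma_j+\delta]\bmod1\quad\mbox{and}\quad\varepsilon_1:=\frac{c}{2C}\, .$$
From now on $0<\varepsilon\le\varepsilon_1$, so that $\varepsilon C\le c/2$.

\begin{example}
The Frenkel--Kontorova lattice has $R(x)=\sum_{\|k\|=1}(x_0-x_k)$. The terms $\omega\cdot k$ cancel in pairs, so $|R|\le2d$ on $K$ and we can take $C=4d$. Thus $\varepsilon_1=c/(8d)$ works for all $\omega\in\R^d\setminus\Q^d$ at once.
\end{example}

\section{Hull functions}\label{hull}
This section recalls how a lamination is described by a function of one variable.

\begin{definition}
A \emph{hull function} is a nondecreasing, left-continuous function $\phi:\R\to\R$ with $\phi(s+1)=\phi(s)+1$. It defines the configurations
$$x^\phi(s)_i:=\phi(s+\omega\cdot i)\quad\mbox{for }s\in\R\, ,$$
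and $\Gamma(\phi)$ denotes the closure of $\{x^\phi(s)\ |\ s\in\R\}$.
\end{definition}

The curve $s\mapsto x^\phi(s)$ is nondecreasing and left-continuous. It lies in $K$, because $\phi(s+a)-\phi(s)$ and $a$ both belong to $[\lfloor a\rfloor,\lfloor a\rfloor+1]$ for any $a\in\R$. The translations act on it by
\begin{equation}\label{shift}
\tau_{k,l}\,x^\phi(s)=x^\phi(s+\omega\cdot k+l)\, .
\end{equation}
The next proposition is well known and does not involve equation (\ref{rr}). It is proved in Appendix~\ref{app}.

\begin{proposition}\label{dictionary}\mbox{}
\begin{itemize}
\item[1)] Every lamination of rotation vector $\omega$ equals $\Gamma(\phi)$ for some hull function $\phi$.
\item[2)] $\Gamma(\phi)=\Gamma(\psi)$ if and only if $\psi=\phi(\cdot+t)$ for some $t\in\R$.
\item[3)] If $\phi$ has a discontinuity, then $\Gamma(\phi)$ is a lamination of rotation vector $\omega$.
\end{itemize}
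\end{proposition}

As in \cite[Section 4.2]{KMR}, the measure $\mu_\Gamma$ of a lamination $\Gamma=\Gamma(\phi)$ is the image of Lebesgue measure under $\phi$ modulo $1$, that is,
\begin{equation}\label{measure}
\int_{\R/\Z}f\,d\mu_\Gamma:=\int_0^1f(\phi(s))\,ds\, .
\end{equation}
By part {\it 2)}, it does not depend on the choice of $\phi$.

By (\ref{shift}) and the continuity of $F$, the set $\Gamma(\phi)$ consists of solutions to (\ref{rr}) if and only if
\begin{equation}\label{hulleq}
F(x^\phi(s))=V'(\phi(s))+\varepsilon R(x^\phi(s))=0\quad\mbox{for all }s\in\R\, .
\end{equation}
We call a hull function \emph{stationary} if it satisfies (\ref{hulleq}). This property is preserved by the shifts $\phi\mapsto\phi(\cdot+t)$.

\section{Stationary hull functions near the anti-continuum limit}\label{core}
For $p\in\Delta_{N-1}$, let $u_p$ be the piecewise constant hull function that is given on $(0,1]$ by
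$$u_p(s):=\sigma_j\quad\mbox{for}\quad p_1+\ldots+p_{j-1}<s\le p_1+\ldots+p_j\, .$$
We show that there is exactly one stationary hull function within distance $\delta$ of each $u_p$, and that up to shifts there are no others. Inequalities between functions are meant pointwise on $\R$.

\begin{lemma}[Existence]\label{existence}
For every $p\in\Delta_{N-1}$ there is a stationary hull function $\phi$ with $|\phi-u_p|\le\delta$.
\end{lemma}
\begin{proof}
Let $h:=(\max|V''|+c)^{-1}$ and $g(x):=x_0-hF(x)$. By (\ref{twist}) and (\ref{bounds}), all partial derivatives of $g$ are nonnegative on $K$. As $K$ is convex, $g(x)\le g(y)$ for all $x\le y$ in $K$. Moreover, $g$ is continuous and $g(\tau_{0,1}x)=g(x)+1$. Therefore the operator
$$(T\phi)(s):=g(x^\phi(s))=\phi(s)-hF(x^\phi(s))$$
maps hull functions to hull functions, and $\phi\le\psi$ implies $T\phi\le T\psi$.

By (\ref{morse}) we have $V'(\sigma_j-\delta)\le-c$ and $V'(\sigma_j+\delta)\ge c$, whereas $|\varepsilon R|\le c/2$ on $K$. So the hull functions $u_p\pm\delta$ satisfy
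$$T(u_p-\delta)\ge u_p-\delta\quad\mbox{and}\quad T(u_p+\delta)\le u_p+\delta\, .$$
It follows that the iterates $\phi_n:=T^n(u_p-\delta)$ increase with $n$ and stay below $u_p+\delta$. Their supremum $\phi$ satisfies $|\phi-u_p|\le\delta$. It is again a hull function, its left-continuity being the identity $\sup_{t<s}\sup_n\phi_n(t)=\sup_n\sup_{t<s}\phi_n(t)$. Letting $n\to\infty$ in $\phi_{n+1}(s)=\phi_n(s)-hF(x^{\phi_n}(s))$ gives (\ref{hulleq}).
\end{proof}

The second lemma accounts for both uniqueness and continuity.

\begin{lemma}[Integral estimate]\label{estimate}
Let $p,q\in\Delta_{N-1}$ and let $\phi,\psi$ be stationary hull functions with $|\phi-u_p|\le\delta$ and $|\psi-u_q|\le\delta$. Then
$$\int_0^1|\phi(s)-\psi(s)|\,ds\le2N\|p-q\|\, .$$
In particular, $\phi=\psi$ if $p=q$.
\end{lemma}
\begin{proof}
The function $w:=|\phi-\psi|$ is one-periodic. On $(0,1]$, both $\phi$ and $\psi$ take values in $[\sigma_1-\delta,\sigma_N+\delta]$, and $\sigma_N+\delta<\sigma_1+1-\delta$ by the choice of $\delta$. So $w\le1$.

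Let $E:=\{s\in(0,1]\ |\ u_p(s)\ne u_q(s)\}$. This set is covered by the $N$ closed intervals with endpoints $p_1+\ldots+p_j$ and $q_1+\ldots+q_j$, so its measure is at most $N\|p-q\|$. For $s\in(0,1]\setminus E$, the points $\phi(s)$ and $\psi(s)$ lie in one interval on which $V''\ge c$. Then (\ref{hulleq}), (\ref{bounds}) and the convexity of $K$ give
$$c\,w(s)\le|V'(\phi(s))-V'(\psi(s))|=\varepsilon|R(x^\phi(s))-R(x^\psi(s))|\le\varepsilon\sum_ka_k\,w(s+\omega\cdot k)\, .$$
Hence, for all $s\in(0,1]$,
$$w(s)\le{\bf 1}_E(s)+\frac\varepsilon c\sum_ka_k\,w(s+\omega\cdot k)\, .$$
All shifts of $w$ have the same integral over $(0,1]$. We obtain $\int_0^1w\le N\|p-q\|+\frac12\int_0^1w$, which is the required estimate. If $p=q$, then $\phi=\psi$ almost everywhere, and thus everywhere by left-continuity.
\end{proof}

It remains to see that nothing has been missed. Only here do we need the strict inequality in (\ref{twist}) and the fact that $\varepsilon\ne0$.

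\begin{lemma}[Localization]\label{localization}
For every stationary hull function $\phi$ there are $t_0\in\R$ and $p\in\Delta_{N-1}$ with $|\phi(\cdot+t_0)-u_p|\le\delta$.
\end{lemma}
\begin{proof}
Let $t<s$. As $F$ vanishes at $x^\phi(t)$ and at $x^\phi(s)$, the mean value theorem and (\ref{twist}) give a point $\xi\in K$ on the segment between them for which
\begin{equation}\label{mvt}
\p_0F(\xi)\big(\phi(s)-\phi(t)\big)=\varepsilon\sum_{k\ne0}|\p_kR(\xi)|\big(\phi(s+\omega\cdot k)-\phi(t+\omega\cdot k)\big)\, .
\end{equation}
Every term on the right is nonnegative.

We claim that $\phi(t)<\phi(s)$. Choose $e\in\Z^d$ with $\|e\|=1$ and $\omega\cdot e\notin\Q$. If $\phi$ is constant on $[t,s]$, then the term $k=e$ in (\ref{mvt}) vanishes, so $\phi$ is constant on $[t,s]+\omega\cdot e$. By induction and periodicity, $\phi$ is constant on each interval $(t,s)+n\,\omega\cdot e+l$ with $n\ge0$ and $l\in\Z$. These open intervals cover $\R$, so $\phi$ is constant. This contradicts $\phi(1)=\phi(0)+1$ and proves the claim.

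Now (\ref{mvt}) shows that $\p_0F(\xi)\ge0$, whence $V''(\xi_0)\ge-\varepsilon a_0\ge-c/2$. Since $\phi(t)\le\xi_0\le\phi(s)$, letting $t\nearrow s$ yields $V''(\phi(s))\ge-c/2$. In addition, $|V'(\phi(s))|\le c/2$ by (\ref{hulleq}). By (\ref{morse}), these two inequalities mean that $|\phi(s)-u(s)|<\delta$ for a unique local \emph{minimum} $u(s)$ of $V$.

The function $u$ inherits from $\phi$ the properties of a hull function, and its values lie in $\{\sigma_1,\ldots,\sigma_N\}+\Z$. Let $t_0:=\sup\{s\ |\ u(s)<0\}$. By left-continuity $u(t_0)\le\sigma_N-1$, so on $(t_0,t_0+1]$ the values of $u$ lie in $\{\sigma_1,\ldots,\sigma_N\}$. If $p_j$ is the length of the possibly empty interval $u^{-1}(\sigma_j)$, then $u(\cdot+t_0)=u_p$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}
By Lemmas~\ref{existence} and \ref{estimate}, there is for each $p\in\Delta_{N-1}$ exactly one stationary hull function $\phi_p$ with $|\phi_p-u_p|\le\delta$. It is unbounded above and below and omits the local maxima of $V$, so it has a discontinuity. Thus $\Gamma_p:=\Gamma(\phi_p)$ belongs to $\mathcal L_\varepsilon$, by part {\it 3)} of Proposition~\ref{dictionary}.

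Conversely, by part {\it 1)}, any $\Gamma\in\mathcal L_\varepsilon$ equals $\Gamma(\phi)$ for a hull function $\phi$, which must be stationary. By Lemma~\ref{localization} and uniqueness, a shift of $\phi$ equals some $\phi_p$, and so $\Gamma=\Gamma_p$.

As $|\phi_p-u_p|\le\delta$, formula (\ref{measure}) gives $\mu_{\Gamma_p}(I_j)=p_j$. Hence $p\mapsto\Gamma_p$ is a bijection from $\Delta_{N-1}$ to $\mathcal L_\varepsilon$, and its inverse is the map of Theorem~\ref{main}. That map is continuous, because $p_j=\int f_j\,d\mu_{\Gamma_p}$ for any continuous $f_j$ that equals $1$ on $I_j$ and $0$ on the other arcs. Finally, if $f:\R/\Z\to\R$ has Lipschitz constant $L$, then (\ref{measure}) and Lemma~\ref{estimate} give
\begin{equation}\label{lipschitz}
\left|\int f\,d\mu_{\Gamma_p}-\int f\,d\mu_{\Gamma_q}\right|\le2NL\,\|p-q\|\, .
\end{equation}
Every continuous function on $\R/\Z$ is a uniform limit of Lipschitz functions, so $p\mapsto\Gamma_p$ is continuous too. This proves Theorem~\ref{main}.\qed

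\begin{remark}
The potentials $S_j$ entered only through $R$. So Theorem~\ref{main} and the Lipschitz estimate (\ref{lipschitz}) hold for every recurrence relation $V'(x_i)+\varepsilon R(\tau_{i,0}x)=0$, variational or not, in which $R$ is a $\tau_{0,1}$-invariant $C^1$ function of finitely many variables that satisfies (\ref{twist}).
\end{remark}

\begin{remark}
Theorem 7.1 of \cite{KMR} is phrased in terms of the measures of all \emph{Birkhoff} solutions $x$ of rotation vector $\omega$, that is, those whose translates are totally ordered. The measure of such an $x$ is given by (\ref{measure}), with $\phi$ as in (\ref{sup}) below. The argument around (\ref{sup}) shows that each $x^\phi(s)$ is a limit of translates of $x$. So $\phi$ is stationary, hence a shift of some $\phi_p$, and these measures are again exactly the $\mu_{\Gamma_p}$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{dictionary}}\label{app}
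The arguments are the usual ones from Poincar\'e's theory of circle maps; compare \cite{KMR}, \cite{MR} and \cite{SL}. Because $\omega\notin\Q^d$, the group $G:=\{\omega\cdot k+l\ |\ k\in\Z^d,\ l\in\Z\}$ is dense in $\R$. The arrows $\nearrow$ and $\searrow$ denote convergence strictly from below and strictly from above.

Given a hull function $\phi$, write $x^-(s):=x^\phi(s)$ and $x^+(s):=\lim_{t\searrow s}x^\phi(t)$. Monotonicity, left-continuity and (\ref{shift}) give
\begin{gather}
x^-(s)\le x^+(s)\le x^-(t)\ \mbox{ for }s<t,\qquad\tau_{k,l}\,x^\pm(s)=x^\pm(s+\omega\cdot k+l)\, ,\label{order}\\
x^\pm(t)\to x^-(s)\ \mbox{ as }t\nearrow s,\qquad x^\pm(t)\to x^+(s)\ \mbox{ as }t\searrow s\, .\label{limits}
\end{gather}
If a sequence $x^-(s_n)$ converges, then the $s_n$ are bounded, and they have a subsequence that is constant or strictly monotone. Therefore
$$\Gamma(\phi)=\{x^-(s)\ |\ s\in\R\}\cup\{x^+(s)\ |\ s\in\R\}\, .$$

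{\it 1)} Let $\Gamma$ be a lamination of rotation vector $\omega$ and let $x\in\Gamma$. Then
\begin{equation}\label{poincare}
\omega\cdot k+l<\omega\cdot k'+l'\quad\mbox{implies}\quad x_k+l\le x_{k'}+l'\, .
\end{equation}
Indeed, if $x_k+l>x_{k'}+l'$, then $\tau_{k-k',l-l'}x\ge x$, because the translates of $x$ are ordered. By iteration, $x_{n(k-k')}+n(l-l')\ge x_0$ for all $n\ge1$. Dividing by $n$ and letting $n\to\infty$ gives $\omega\cdot(k-k')+l-l'\ge0$.

By (\ref{poincare}), the supremum
\begin{equation}\label{sup}
\phi(s):=\sup\{x_k+l\ |\ \omega\cdot k+l<s\}
\end{equation}
is finite, and it clearly defines a hull function. Given $s$, choose $(k_n,l_n)$ with $\omega\cdot k_n+l_n\nearrow s$. Again by (\ref{poincare}), we have $x_{i+k_n}+l_n\to\phi(s+\omega\cdot i)$ for every $i$, that is, $\tau_{k_n,l_n}x\to x^\phi(s)$. So the nonempty, closed and translation-invariant set $\Gamma(\phi)$ is contained in $\Gamma$. By minimality it equals $\Gamma$.

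\medskip
{\it 2)} Shifting $\phi$ does not change $\Gamma(\phi)$. Conversely, if $\Gamma(\psi)=\Gamma(\phi)$, then $x^\psi(0)=x^\pm(t)$ for some $t$ and some choice of sign. Applying translations, we find $x^\psi(\gamma)=x^\pm(\gamma+t)$ for all $\gamma\in G$. Letting $\gamma\nearrow s$ gives $x^\psi(s)=x^-(s+t)$, and so $\psi(s)=\phi(s+t)$.

\medskip
{\it 3)} The set $\Gamma(\phi)$ is nonempty and closed, and by (\ref{order}) it is totally ordered and translation-invariant. It lies in $K$, so it has rotation vector $\omega$. By (\ref{order}), (\ref{limits}) and the density of $G$, the translates of any element are dense in $\Gamma(\phi)$. This is minimality.

The set $J:=\{t\ |\ x^-(t)\ne x^+(t)\}$ is nonempty by assumption and satisfies $J+G=J$, so it is dense. Each $t\in J$ partitions $\Gamma(\phi)$ into the closed sets $\{x\le x^-(t)\}$ and $\{x\ge x^+(t)\}$. For $s<s'$, any $t\in J\cap(s,s')$ separates both points $x^\pm(s)$ from both points $x^\pm(s')$. If $x^-(s)\ne x^+(s)$, then $t=s$ separates these two. So any two points of $\Gamma(\phi)$ are separated. We also see that different parameters $s$ give different configurations, so by (\ref{limits}) no point is isolated.\qed

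\end{document}
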